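\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textsc{#1.} }{\hfill$\square$\par\smallskip}

\begin{document}
\begin{frontmatter}
\title{The full set of standing waves for the NLS on the double-bridge graph and a finite--infinite dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing cubic nonlinear Schr\"odinger equation on a ring with two half-lines attached, under Kirchhoff conditions. The vertices cut the ring into arcs of lengths $L_1$ and $L_2$. Noja, Rolando and Secchi classified the real standing waves which are smooth along the ring. We remove both restrictions and treat all lengths and all frequencies $\omega<0$. Real waves are of three explicit types. At a fixed frequency, every bounded set of waves, real or not, is finite up to phase, and the waves of large amplitude are enumerated by the roots of four trigonometric equations. We deduce the sharp frequency separating finitely many from infinitely many waves, as an explicit function of a diophantine constant of $L_1/L_2$, and a second sharp threshold for the waves carrying a current. In particular, if $L_1/L_2$ is badly approximable there are exactly three standing waves for each $\omega<0$ close to zero, whereas for any other ratio there are infinitely many for every $\omega<0$.
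\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

Much of the theory of the nonlinear Schr\"odinger equation (NLS) on metric graphs concerns standing waves selected by a variational property, by their sign or by a bifurcation (see the review \cite{KNP}). Less is known about the set of all standing waves with a given frequency. Detailed descriptions exist for the tadpole \cite{CFN}, the dumbbell \cite{Goodman} and graphs with a single knot \cite{ACT}, and a priori estimates hold on general graphs under a bound on the Morse index \cite{CDGJT}. Here we study this set on the \emph{double-bridge graph} $\mathcal G$, where even its finiteness depends on arithmetic.

The graph consists of a ring $\R/L\Z$, with $L=L_1+L_2$ and $L_1,L_2>0$, and of two half-lines attached at $A=0$ and $B=L_1$. A standing wave is a nonzero solution $e^{-i\omega t}U$ of the focusing cubic NLS. Thus $U$ is complex valued, belongs to $H^2$ and solves
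\[
-U''-|U|^2U=\omega U
\]
on each edge, is continuous on $\mathcal G$, and its outgoing derivatives add up to zero at each vertex.

For $\omega\geq0$ every wave vanishes on the half-lines and is real up to a phase; these waves are listed in \cite{NRS}. We therefore assume $\omega<0$ and set
\[
U(x)=\sqrt{2|\omega|}\,u\big(\sqrt{|\omega|}\,x\big),\qquad \ell_j=\sqrt{|\omega|}\,L_j,\qquad \ell=\ell_1+\ell_2,\qquad \alpha=L_1/L .
\]
On the half-line attached at a vertex $V$, the function $u$ is zero or a unimodular multiple of $\sech(x+x_V)$. Putting $\kappa_V=\tanh x_V$, we are left with the following problem for a continuous function on $\R/\ell\Z$:
\begin{equation}\label{P}
\begin{cases}
u''=u-2|u|^2u & \text{on } I_1=[0,\ell_1]\text{ and } I_2=[\ell_1,\ell],\\
u'(V+)-u'(V-)=\kappa_Vu(V),\quad |u(V)|^2+\kappa_V^2=1 & \text{for } V=A,B .
\end{cases}
\end{equation}
A vanishing tail corresponds to $\kappa_V=\pm1$, the sign being immaterial. We denote by $\mathcal S(\omega)$ the set of nonzero solutions modulo constant phase factors, and call its elements \emph{waves}. The current $J=\mathrm{Im}(\bar uu')$ is constant along the ring. It vanishes exactly when $u$ is real up to a phase, and we then call the wave \emph{real}.

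There is no ground state on $\mathcal G$ \cite{AST1}; positive bound states are obtained in \cite{AST2}. The closest work to ours is that of Noja, Rolando and Secchi \cite{NRS}, who classify the real waves with nontrivial tails whose restriction to the ring is in $H^2_{\rm per}$, that is, those with
\begin{equation}\label{smooth}
J=0,\qquad \kappa_A=\kappa_B=0 .
\end{equation}
For irrational $\alpha$ they show that such waves exist only for a countable set of frequencies, and they relate its cluster points to diophantine approximation. They leave the description of the remaining waves to later work. Their note \cite{NRS2} gives existence results for sign-changing waves which violate \eqref{smooth}.

We make neither of the assumptions in \eqref{smooth}. Our first result lists the real waves. To state it, we orient both arcs from $A$ to $B$, writing $u_1(x)=u(x)$ on $[0,\ell_1]$ and $u_2(x)=u(-x)$ on $[0,\ell_2]$. The real solutions of the condition at $A$ are
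\begin{equation}\label{cauchy}
u_j(0)=a:=\cos\theta,\qquad u_j'(0)=p_j,\qquad p_1+p_2=\sin\theta\cos\theta,\qquad \theta\in\R/2\pi\Z .
\end{equation}

\begin{theorem}\label{thm1}
Let $u_1,u_2$ be the solutions of $u''=u-2u^3$ with data \eqref{cauchy}, not both zero. They form a wave if and only if there exist $\sigma\in\{\pm1\}$ and $b\in\{\pm\cos\theta,\pm\sin\theta\}$ such that
\begin{equation}\label{ends}
u_j(\ell_j)=b,\qquad u_j'(\ell_j)=\sigma p_j\qquad(j=1,2).
\end{equation}
Hence every real wave is of at least one of the following types:
\begin{itemize}
\item symmetric: $u_j(\ell_j-x)=-\sigma u_j(x)$ for $j=1,2$;
\item periodic: $u_j(x+\ell_j)=\sigma u_j(x)$ for $j=1,2$, the solutions being extended to $\R$;
\item complementary: $u(A)^2+u(B)^2=1$.
\end{itemize}
\end{theorem}

The points $(a,p_j)$ and $(b,\sigma p_j)$ automatically have the same energy. So \eqref{ends} requires them to lie on the same orbit, and prescribes $\ell_j$ as the elliptic integral $\int du/u'$ between them, up to periods. When $\sin\theta=0$, the first two types are the two families of \cite[Theorems 1.1 and 1.2]{NRS}.

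The second result excludes continuous families of waves at a fixed frequency. No exceptional lengths or frequencies occur.

\begin{theorem}\label{thm2}
For all $L_1,L_2>0$ and $\omega<0$, every subset of $\mathcal S(\omega)$ which is bounded in $L^\infty$ is finite. In particular $\mathcal S(\omega)$ is at most countable.
\end{theorem}

To describe the waves of large amplitude, set
\[
\varpi=2\int_0^1\frac{dt}{\sqrt{1-t^4}}=\sqrt2\,K\Big(\frac1{\sqrt2}\Big),\qquad \beta=\frac{\alpha(1-\alpha)}4,
\]
where $K$ is the complete elliptic integral of the first kind. For $y\geq0$ define
\begin{gather*}
f_1(\theta;y)=2y\cos\theta+\beta y^2\sin2\theta,\qquad f_2(\theta;y)=\beta y^2\sin2\theta,\\
f_{3,4}(\theta;y)=y(\cos\theta\pm\sin\theta)+\beta y^2\sin2\theta,\\
F(y)=\max_\theta f_1(\theta;y)=y\sqrt{\frac{(3+q)^3}{8(1+q)}},\qquad q=\sqrt{1+8\beta^2y^2}.
\end{gather*}
The function $F$ extends to an increasing bijection of $[0,+\infty]$, and $F(y)>2y$ for $0<y<+\infty$. The range of $f_1(\cdot\,;y)$ is $[-F(y),F(y)]$. We denote by $\Sigma(y)$ the finite set formed by the critical values of the four functions $f_i(\cdot\,;y)$ and by their values on $\frac\pi4\Z$.

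\begin{theorem}\label{thm3}
Fix $L_1,L_2>0$ and $\omega<0$. All but finitely many waves carry a label $(n,m,k)\in\N\times\Z\times\Z$ with $k\equiv n \pmod 2$, defined in Lemma \ref{LEM:glue}. One has $k=0$ exactly for the real ones, and finitely many waves correspond to each $n$. Put
\[
X=\varpi^2n(m-\alpha n),\qquad y_k=\sqrt{\ell^2-k^2\varpi^4}\quad\text{if } |k|\varpi^2\leq\ell .
\]
There is $C>0$ such that the following holds for all large $n$, all $m$ and all $k\equiv n\pmod2$.
\begin{itemize}
\item[(a)] If $|k|\varpi^2>\ell$, the label does not occur. If $|k|\varpi^2=\ell$, it can occur only when $|X|\leq C/n$.
\item[(b)] If $|k|\varpi^2<\ell$, the label occurs when $|X|\leq F(y_k)-Cn^{-2}$, and does not occur when $|X|\geq F(y_k)+Cn^{-2}$.
\item[(c)] Let $c>0$. If $|k|\varpi^2<\ell$, $\mathrm{dist}(X,\Sigma(y_k))\geq c$ and $n$ is large depending on $c$, the number of waves with label $(n,m,k)$ is
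\[
\sum_{i=1}^4\#\{\theta\in\R/2\pi\Z:\ f_i(\theta;y_k)=X\}.
\]
\end{itemize}
\end{theorem}

Here $n$ counts the oscillations of $|u|$ along the ring and $m$ those along $I_1$, while $k\pi$ is the total precession of the orbit $u(x)$ in the complex plane. Condition \eqref{smooth} selects $k=0$ and $\theta\in\pi\Z$. The equation $f_1=X$ then becomes $2\ell=|X|$, which is the asymptotic law for the frequencies found in \cite[Section 3]{NRS}.

We can now locate the transition from finitely to infinitely many waves. For $k\in\Z$ let
\[
\nu_k=\liminf_{\substack{n\to\infty\\ n\equiv k\ (2)}}n\|n\alpha\|,\qquad
\Omega_k=-\frac{k^2\varpi^4+\big(F^{-1}(\varpi^2\nu_k)\big)^2}{L^2}\in[-\infty,0].
\]

\begin{theorem}\label{thm4}
Let $L_1,L_2>0$ and $\omega<0$.
\begin{itemize}
\item[(i)] If $\omega>\Omega_0$, the set $\mathcal S(\omega)$ is finite. If $\omega<\Omega_0$, it contains infinitely many real waves.
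\item[(ii)] The set of waves with $J\neq0$ is finite if $\omega>\max\{\Omega_1,\Omega_2\}$, and infinite if $\omega<\max\{\Omega_1,\Omega_2\}$.
\item[(iii)] Whatever the ratio $L_1/L_2$, the set $\mathcal S(\omega)$ is infinite if $|\omega|L^2\geq\frac45K(1/\sqrt2)^4$. This constant cannot be lowered.
\end{itemize}
\end{theorem}

The theorem does not cover the threshold frequencies themselves; see Remark \ref{endpoint}. For rational $\alpha$, the threshold in (ii) is $-\varpi^4/L^2$ or $-4\varpi^4/L^2$ according as the denominator of $\alpha$ is odd or even.

Recall that $x$ is \emph{badly approximable} if $\inf_{n\in\N}n\|nx\|>0$, that is, if $x$ is irrational with bounded partial quotients \cite{Cassels}. For the whole set of waves, this notion replaces the distinction between rational and irrational ratios.

\begin{theorem}\label{thm5}
If $L_1/L_2$ is badly approximable, then for every $\omega<0$ close enough to $0$ there are exactly three waves, all positive up to phase. Otherwise $\mathcal S(\omega)$ is countably infinite for every $\omega<0$.
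\end{theorem}

Theorem \ref{thm1} follows from an algebraic identity at the vertices (Section \ref{SEC:1}). Theorem \ref{thm2} is proved in Section \ref{SEC:2}: a curve of waves would impose too many algebraic relations on incomplete elliptic integrals. As is customary in problems of unlikely intersections, we exclude this by a theorem of Ax--Schanuel type, here the one of Bakker and Tsimerman \cite{BT}. The remaining proofs, in Sections \ref{SEC:3} and \ref{SEC:4}, use elementary tools.

\smallskip
The following notation is used throughout.
\begin{itemize}
\item $\N=\{1,2,\dots\}$, and $\|x\|$ is the distance from $x\in\R$ to $\Z$.
\item $\rho=|u|^2$ and $\rho_V=\rho(V)=1-\kappa_V^2$.
\item $E=|u'|^2-\rho+\rho^2$ is the energy, and $E_j$ is its constant value on $I_j$.
\item $w_V=\frac12\big(u'(V+)+u'(V-)\big)$, so that $u'(V\pm)=w_V\pm\frac12\kappa_Vu(V)$.
\end{itemize}

\section{Proof of Theorem \ref{thm1}}\label{SEC:1}

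Since $\bar uu'=\rho'/2+iJ$, we have the familiar equations (cf. \cite{GW})
\begin{equation}\label{rho}
\rho'^2=4Q_j(\rho),\qquad \rho''=2Q_j'(\rho)\quad\text{on } I_j,\qquad Q_j(\rho)=E_j\rho+\rho^2-\rho^3-J^2 .
\end{equation}
Moreover $\rho_V-\rho_V^2=\kappa_V^2\rho_V$, so the energies on the two sides of a vertex are
\begin{equation}\label{Epm}
E(V\pm)=|w_V|^2\pm\kappa_V\,\mathrm{Re}\big(\bar w_Vu(V)\big)-\tfrac34\kappa_V^2\rho_V .
\end{equation}
Note that $E(A+)=E(B-)=E_1$ and $E(A-)=E(B+)=E_2$.

\begin{lemma}\label{LEM:quartic}
For every solution of \eqref{P} and $V=A,B$,
\begin{equation}\label{quartic}
3\rho_V^2(1-\rho_V)^2+2(E_1+E_2)\rho_V(1-\rho_V)-4J^2(1-\rho_V)=(E_1-E_2)^2 .
\end{equation}
Only finitely many waves have a given triple $(E_1,E_2,J)$.
\end{lemma}

\begin{proof}
We have $|w_V|^2\rho_V=\big(\mathrm{Re}(\bar w_Vu(V))\big)^2+J^2$. Multiply by $4\kappa_V^2$ and use \eqref{Epm}, which gives $|w_V|^2=\frac12(E_1+E_2)+\frac34\kappa_V^2\rho_V$ and $2\kappa_V\mathrm{Re}(\bar w_Vu(V))=\pm(E_1-E_2)$. This yields \eqref{quartic}, which leaves finitely many choices for $\rho_A$.

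If $\rho_A>0$, normalize $u(A)>0$. Then $J$ determines $\mathrm{Im}\,u'(A+)$ and $E_1$ determines $|u'(A+)|$. If $\rho_A=0$, normalize $u'(A+)=\sqrt{E_1}$. In both cases there are finitely many choices for $u(A),u'(A+),\kappa_A$, and these data determine the wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u$ be a real wave, with $a=u(A)$ and $b=u(B)$. By \eqref{Epm},
\[
\Big(w_A+i\tfrac{\sqrt3}2\kappa_Aa\Big)^2=\frac{E_1+E_2}2+i\tfrac{\sqrt3}2(E_1-E_2)=\Big(w_B-i\tfrac{\sqrt3}2\kappa_Bb\Big)^2 .
\]
Hence $w_B=\sigma w_A$ and $\kappa_Bb=-\sigma\kappa_Aa$ for some $\sigma\in\{\pm1\}$. It follows that $u'(B\mp)=\sigma u'(A\pm)$ and $b^2(1-b^2)=a^2(1-a^2)$. The latter means $b^2\in\{a^2,1-a^2\}$, so \eqref{ends} holds.

Conversely, under \eqref{ends} the function $u$ is continuous, and the jump of $u'$ at $B$ is $-\sigma(p_1+p_2)$. Its square is $b^2(1-b^2)$, which is the condition at $B$. The three types correspond to $b=-\sigma a$, $b=\sigma a$ and $b^2=1-a^2$, by uniqueness for the Cauchy problem.
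\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{SEC:2}

A bound on $u$ gives one on $u''$ on each arc, and hence on $u'$. For $M>0$, the data $(u(A),u'(A+),\kappa_A,\kappa_B)$ of the solutions of \eqref{P} with $|u'(A+)|\leq M$ form a compact semianalytic set. This is a finite union of connected real analytic manifolds \cite{BM}. By Lemma \ref{LEM:quartic}, it is enough to prove that \emph{$(E_1,E_2,J)$ is constant along every real analytic arc of solutions}.

Fix such an arc, with parameter $t$. Let $\mathbb K$ be the field generated over $\C$ by the functions $E_1,E_2,J,\kappa_V,\rho'(V\pm)$ of $t$, and let $D$ be its transcendence degree. By \eqref{rho} and \eqref{quartic}, $\mathbb K$ is algebraic over $\C(E_1,E_2,J)$. Thus $D\leq3$, and we assume by contradiction that $D\geq1$.

\begin{lemma}\label{LEM:action}
The quantity $\ell_1E_1+\ell_2E_2+2\int_0^\ell\rho\,dx-2\kappa_A-2\kappa_B$ is independent of $t$.
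\end{lemma}

\begin{proof}
Let $\mathcal A=\int_0^\ell(|u'|^2+\rho-\rho^2)\,dx$. Integration by parts and \eqref{P} give
\[
\partial_t\mathcal A=-\sum_V\kappa_V\,\partial_t\rho_V=2\sum_V\kappa_V^2\,\partial_t\kappa_V,
\]
so $3\mathcal A-2\sum_V\kappa_V^3$ is constant. By \eqref{rho}, $3(|u'|^2+\rho-\rho^2)=E_j+2\rho+\rho''$ on $I_j$. The integrals of $\rho''$ over the two arcs add up to $-2\sum_V\kappa_V(1-\kappa_V^2)$, and the claim follows.
\end{proof}

We call the edge $I_j$ \emph{active} if $(E_j,J)$ is nonconstant in $t$ and the discriminant of $Q_j$ is not identically zero.

\begin{lemma}\label{LEM:active}
At least one edge is active. If $D\geq2$, both are.
\end{lemma}

\begin{proof}
Let $I_j$ be inactive. If $(E_j,J)$ is constant, then $D\leq1$. Otherwise $Q_j$ has a multiple root for all $t$, and $J\not\equiv0$, because for $J=0$ a multiple root forces $E_j\in\{0,-1/4\}$. When $J\neq0$ we have $Q_j(0)<0$, while $Q_j\geq0$ on the range of $\rho$. So $Q_j$ has one negative root and a positive double root, and $\rho$ equals the latter on $I_j$. Therefore
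\[
E_j=3\rho_A^2-2\rho_A,\qquad J^2=2\rho_A^3-\rho_A^2,
\]
and $\rho_A$ and $J$ are nonconstant. By \eqref{quartic} the other energy is also algebraic over $\C(\rho_A)$, so again $D\leq1$.

Suppose both edges are inactive. Since $D\geq1$, one of them is in the second case. Then $J$ is nonconstant, so the other is in the second case too. Thus, for $J\neq0$, $\rho$ is a positive constant along the ring. This forces $\kappa_A=0$ and $\rho_A=1$, a contradiction.
\end{proof}

Let $Z$ be a smooth irreducible complex variety with function field $\mathbb K$, on which the generators of $\mathbb K$ are regular. Near a generic $t$, the complexified arc defines an analytic curve $\gamma$ which is Zariski dense in $Z$. We freely replace $Z$ by Zariski open subsets and finite \'etale covers, shrinking and lifting $\gamma$ accordingly.

For an active edge, the substitution $(\mathsf x,\mathsf y)=(\frac13-\rho,-\rho')$ turns \eqref{rho} into a family of elliptic curves over $Z$,
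\[
\mathcal E_j:\quad \mathsf y^2=4\mathsf x^3-g_2\mathsf x-g_3,\qquad g_2=4E_j+\tfrac43,\quad g_3=4J^2-\tfrac43E_j-\tfrac8{27},
\]
with $(g_2,g_3)$ nonconstant. The endpoints of $I_j$ give two sections, and along $\gamma$ the solution itself gives a path joining them. Deform this path to the nearby fibres, and let $\lambda_j$ and $\zeta_j$ be the integrals of $d\mathsf x/\mathsf y$ and $\mathsf x\,d\mathsf x/\mathsf y$ along it. Thus $\lambda_j$ is an elliptic logarithm of the difference $P_j$ of the two sections. On $\gamma$ we have $\lambda_j=\ell_j$ and $\zeta_j=\int_{I_j}(\frac13-\rho)\,dx$. By Lemma \ref{LEM:action}, there is a regular function $H$ on $Z$ such that, on $\gamma$,
\begin{equation}\label{relations}
\lambda_j=\ell_j\ \text{ for each active edge},\qquad \zeta_1+\zeta_2=H\ \text{ if both are active}.
\end{equation}

Let $\Pi_j$ be the matrix whose rows are the periods of the same two forms over a positively oriented homology basis, and let $\pi_j$ be its first row. By Legendre's relation, $\det\Pi_j$ is a nonzero constant independent of $j$. Put
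\[
Y_j=\begin{pmatrix}\Pi_j&(\lambda_j,\zeta_j)^{\top}\\0&1\end{pmatrix}.
\]
This is a period matrix of the first cohomology of $\mathcal E_j$ relative to the two sections, or of $H^1(\mathcal E_j)\oplus\Z$ if they coincide. Continuation along a loop multiplies it on the right by a matrix
\[
\begin{pmatrix}M_j&c_j\\0&1\end{pmatrix},\qquad M_j\in\SL_2(\Z),\quad c_j\in\Z^2 .
\]
Let $p\in\{1,2\}$ be the number of active edges and $Y$ the direct sum of their matrices $Y_j$. Let $G\subset(\SL_2(\C)\ltimes\C^2)^p$ be the Zariski closure of the monodromy group. It is defined over $\Q$, and we may assume it connected. It acts affinely on $\C^{2p}$. The orbit $O$ of the origin is the set of translation parts $c(g)$, $g\in G$, and its tangent space $\mathcal T$ at the origin is defined over $\Q$.

\begin{lemma}\label{LEM:log}
Let $\lambda$ be a local logarithm of a section $P$ of $\mathcal E_j$, where $I_j$ is active. Assume that $\lambda$ is a nonzero constant on $\gamma$. Then the vectors $c\in\Z^2$ such that $\lambda+\pi_jc$ is an analytic continuation of $\lambda$ are Zariski dense in $\C^2$.
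\end{lemma}

\begin{proof}
These vectors form the monodromy orbit of the origin. Passing to a finite cover, we may assume that the monodromy group has connected Zariski closure, and that $\mathcal E_j$ is a product if its modular invariant is constant.

Suppose first that the orbit is $\{0\}$. Then $\lambda$ is single valued. It has moderate growth by the regularity of the Gauss--Manin connection \cite{Deligne}, so it is rational, and by the density of $\gamma$ it is a constant $\lambda_0\neq0$. Restrict to an algebraic curve on which $(g_2,g_3)$ is nonconstant, and take a pole of this pair on its compactification. After a ramified base change, there are a local parameter $z$ and an integer $e\geq1$ such that $z^{4e}g_2$ and $z^{6e}g_3$ are holomorphic and do not both vanish at $z=0$. The family with these rescaled invariants has a smooth or nodal central fibre, and in it $P$ has logarithm $\lambda_0z^{-e}$. The group of components is finite \cite{Kodaira}, so some multiple $NP$, $N\in\N$, meets the smooth part of the central fibre. Hence $NP$ has a logarithm $\tilde\lambda$ holomorphic at $0$. Then $N\lambda_0z^{-e}-\tilde\lambda(z)$ is a period. This is impossible, since the periods of such a family are $O(|\log|z||)$ along rays.

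So the orbit is not $\{0\}$. Recall that a dominant morphism of smooth irreducible varieties maps the fundamental group onto a subgroup of finite index. If the modular invariant is nonconstant, the linear parts of the monodromy are therefore Zariski dense in $\SL_2(\C)$. The closure of the monodromy group is then either $\SL_2(\C)\ltimes\C^2$ or the stabilizer of a point, and each of its orbits other than a fixed point is dense. If the family is a product, $P$ is a nonconstant morphism to a fixed elliptic curve, and the orbit has finite index in $\Z^2$.
\end{proof}

In particular, \emph{$\mathcal T$ projects onto each factor $\C^2$}. For an upper bound on $\mathcal T$ we use the following special case of \cite[Theorem 1.3]{BT}, which can also be derived from \cite[Theorem A]{BCFN}.

\begin{theorem}[Bakker--Tsimerman]\label{AS}
Consider an admissible graded-polarizable variation of integral mixed Hodge structures on a smooth irreducible variety $Z$, whose monodromy group has connected Zariski closure $G$. Let $Y$ be a local period matrix, pairing an algebraic de Rham basis with a flat integral basis. Then the Zariski closure of the graph of $Y$ has fibre $Y(z)G$ over $z$. If $\gamma$ is an irreducible analytic curve which is Zariski dense in $Z$, the Zariski closure $\mathcal V$ of $\{(z,Y(z)):z\in\gamma\}$ satisfies $\dim\mathcal V\geq\dim G+1$.
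\end{theorem}

Our variation comes from the relative cohomology of an algebraic family, so it satisfies the hypotheses. For a row $(x_1,x_2)$ we write $(x_1,x_2)^\perp=(-x_2,x_1)^\top$.

\begin{lemma}\label{LEM:dim}
One has $\dim\mathcal T\leq D$. If equality holds and $p=2$, then $(\pi_1^\perp,-\pi_2^\perp)\in\mathcal T$ at every point of $\gamma$.
\end{lemma}

\begin{proof}
The relations \eqref{relations} are algebraic in $(z,Y)$, so they hold on the irreducible variety $\mathcal V$. Fix $z\in\gamma$. The set $\mathcal V_z=\{g\in G:(z,Y(z)g)\in\mathcal V\}$ is nonempty, so $\dim\mathcal V_z\geq\dim G+1-D$ by Theorem \ref{AS}.

Multiplication by $g$ adds $\Pi_jc_j(g)$ to $(\lambda_j,\zeta_j)^\top$. By \eqref{relations}, $c(\mathcal V_z)$ lies in a line $\mathcal N_z$ through the origin. This line is spanned by $\pi_j^\perp$ if $p=1$, and by $(\pi_1^\perp,-\pi_2^\perp)$ if $p=2$, because $\det\Pi_1=\det\Pi_2$. The fibres of $c:G\to O$ have dimension $\dim G-\dim\mathcal T$. Therefore
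\[
1\geq\dim(O\cap\mathcal N_z)\geq\dim\mathcal T+1-D .
\]
If $\dim\mathcal T=D$, then $O$ contains the origin and all but finitely many points of $\mathcal N_z$, so $\mathcal N_z\subset\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemmas \ref{LEM:active}, \ref{LEM:log} and \ref{LEM:dim} give $2\leq\dim\mathcal T\leq D$. So both edges are active and $D\in\{2,3\}$.

Suppose $D=3$, so that $E_1,E_2,J$ are algebraically independent. On a generic curve where $E_2$ and $J$ are fixed, $\mathcal E_2$ is constant and the modular invariant of $\mathcal E_1$ is not. The same holds with the indices exchanged. Hence the linear part of $G$ is $\SL_2(\C)^2$. The translations in $G$ form an invariant subspace, which must be a sum of some of the two factors $\C^2$, and a Levi subgroup of $G$ fixes a point. Thus $G$ is the product of its two projections, and $\mathcal T=\C^4$. This contradicts $\dim\mathcal T\leq3$.

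Suppose $D=2$. Then $\mathcal T=\{(c,Sc):c\in\C^2\}$ with $S\in\mathrm{GL}_2(\Q)$, and $S\pi_1^\perp=-\pi_2^\perp$ on $\gamma$. Put $\Delta=\det S$. From $\pi_jc=\det(c,\pi_j^\perp)$ we obtain, on $\gamma$,
\begin{equation}\label{isog}
\pi_2S=-\Delta\,\pi_1 .
\end{equation}
The real linear maps $\pi_2$ and $-\Delta\pi_1$ from $\R^2$ to $\C$ have the same orientation, so $\Delta>0$.

By \eqref{isog} there is $N\in\N$, with $N\Delta\in\N$, such that multiplication by $N$ on $\C$ induces an isogeny $\iota:\mathcal E_2\to\mathcal E_1$ along $\gamma$. An isogeny between elliptic curves defined over $\mathbb K$ is defined over a finite extension of $\mathbb K$, so we may assume that $\iota$ is defined over $Z$. The identity $\iota^*(d\mathsf x/\mathsf y)=N\,d\mathsf x/\mathsf y$ holds on $Z$ by density, and the action of $\iota$ on homology is locally constant. Hence \eqref{isog} holds on a neighbourhood of $\gamma$ in $Z$.

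Continuing \eqref{isog} along loops gives $M_2S=SM_1$. So $G$ acts affinely on $\C^4/\mathcal T$. There the orbit of the origin is connected and has zero tangent space, whence $O\subset\mathcal T$. Consequently, continuation changes
\[
\lambda=N(\Delta\lambda_1+\lambda_2)
\]
by $N(\Delta\pi_1+\pi_2S)c_1=0$. But $\lambda$ is a logarithm of the section $N\Delta P_1+\iota(P_2)$ of $\mathcal E_1$, and on $\gamma$ it equals $N(\Delta\ell_1+\ell_2)>0$. This contradicts Lemma \ref{LEM:log}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{SEC:3}

We first describe the solutions of high energy on the line.

\begin{lemma}\label{LEM:free}
There are functions $T(\eps,\delta)$ and $\mu(\eps,\delta)$, real analytic near $\{0\}\times[-2,2]$, with $T(0,\delta)=\varpi$ and $\mu(0,\delta)=\pi/\varpi^2$, having the following property. Let $u$ solve $u''=u-2|u|^2u$ on $\R$, with $E=\eps^{-2}$ and $J=\delta/\eps$, where $\eps>0$ is small and $|\delta|\leq2$. Then the minima of $\rho$ are spaced by $\tau=\sqrt\eps\,T(\eps,\delta)$, and
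\begin{equation}\label{floquet}
u(x+\tau)=-e^{-i\delta\mu\tau}u(x).
\end{equation}
Given $E$ and $J$, the solution is determined by a minimum point of $\rho$ and by the argument of $u'$ there.
\end{lemma}

\begin{proof}
With $R=\eps\rho$ and $x=\sqrt\eps\,z$, equation \eqref{rho} becomes $R_z^2=4(R+\eps R^2-R^3-\eps\delta^2)$. The cubic has simple roots near $-1,0,1$, and $R$ oscillates between the last two. Its period $T$, and the mean value of any function analytic in $(R,\eps,\delta)$, are given by contour integrals and are analytic in $(\eps,\delta)$. For $\eps=0$ the period is $\int_0^1(R-R^3)^{-1/2}dR=\varpi$, and the mean of $R$ is $\frac2\varpi\int_0^1t^2(1-t^4)^{-1/2}dt=\pi/\varpi^2$.

At a minimum, $|u'|>0$ is determined by $E$ and $J$, and $u=-iJu'/|u'|^2$. This proves the last assertion, and shows that $u(x+\tau)=\varsigma u(x)$ with $|\varsigma|=1$.

To compute $\varsigma$ we use $W=u'^2+(\rho-1)u^2$, an analogue of the conserved Fradkin tensor of the planar harmonic oscillator. A direct computation gives
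\[
W'=-2iJu^2,\qquad W\bar u^2=E\rho-2J^2+iJ\rho',\qquad |W|^2=E^2+4J^2(1-\rho).
\]
Hence $W\neq0$ for small $\eps$, and
\[
\frac{d}{dx}\arg W=-2\delta\,\frac{R-2\delta^2\eps}{1+4\delta^2\eps(\eps-R)} .
\]
Let $\mu$ be the mean value of the last fraction. Then $\varsigma^2=e^{-2i\delta\mu\tau}$. Since $\varsigma$ is continuous in $\delta$ and equals $-1$ for the cnoidal solution $\delta=0$, we get \eqref{floquet}.
\end{proof}

When $w_V\neq0$, we describe the data at a vertex by
\[
w_V=\eta_V^{-1}e^{i\phi_V},\qquad u(V)=(s_V-id_V)e^{i\phi_V},\qquad \xi_V=(s_V,d_V,\kappa_V)\in\mathbb S^2,
\]
where $\eta_V>0$ and $\mathbb S^2$ is the unit sphere. By \eqref{Epm},
\begin{equation}\label{EJ}
J=d_V\eta_V^{-1},\qquad E(V\pm)=\eta_V^{-2}\pm\kappa_Vs_V\eta_V^{-1}-\tfrac34\kappa_V^2\rho_V .
\end{equation}

\begin{lemma}\label{LEM:vertex}
For small $\eta_V$, consider the solution on $\R$ with data $(u(V),u'(V\pm))$ at $x=0$. Its modulus has a minimum at $x=-\eta_Vt_V^\pm$, where its derivative has argument $\phi_V+\eta_Vd_V\chi_V^\pm$. Here $t_V^\pm$ and $\chi_V^\pm$ are analytic in $(\eta_V,\xi_V)$ near $\{0\}\times\mathbb S^2$, and $t_V^\pm=s_V$ for $\eta_V=0$.
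\end{lemma}

\begin{proof}
Drop the index $V$, take $\phi=0$ and let $\xi$ range over the closed unit ball. In the variable $z=x/\eta$,
\[
u_{zz}=\eta^2(u-2|u|^2u),\qquad u(0)=s-id,\qquad u_z(0)=1\pm\tfrac12\eta\kappa(s-id).
\]
For $\eta=0$ we have $u=z+s-id$, and $\rho$ has a nondegenerate minimum at $z=-s$. It persists analytically by the implicit function theorem. The argument of $u_z$ there vanishes for $\eta=0$ and for $d=0$, so it is divisible by $\eta d$.
\end{proof}

From now on $\eta=\eta_A$, and $O(\eta^j)$ denotes $\eta^j$ times a function of $(\eta,\xi_A,\xi_B)$ analytic near $\{0\}\times\mathbb S^2\times\mathbb S^2$. By \eqref{EJ}, the data at $A$ and $B$ give the same $E_1,E_2,J$ if and only if $\eta_B=\eta/r$, where
\[
r=\Big(1+\tfrac34\eta^2(\kappa_B^2\rho_B-\kappa_A^2\rho_A)\Big)^{1/2}=1+O(\eta^2),
\]
and
\begin{equation}\label{match}
d_A-rd_B=0,\qquad \kappa_As_A+r\kappa_Bs_B=0 .
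\end{equation}
Let $\eps_j,\delta_j,\tau_j,\mu_j$ be the quantities of Lemma \ref{LEM:free} associated with $(E_j,J)$, computed from the data at $A$. With $\eta_B=\eta/r$, define
\begin{gather*}
\tilde\ell_1=\ell_1+\eta_At_A^+-\eta_Bt_B^-,\qquad \tilde\ell_2=\ell_2+\eta_Bt_B^+-\eta_At_A^-,\qquad N_j=\tilde\ell_j/\tau_j,\\
\Theta=\delta_1\mu_1\tilde\ell_1+\delta_2\mu_2\tilde\ell_2+\eta d_A\big(\chi_A^--\chi_A^++r^{-2}(\chi_B^--\chi_B^+)\big).
\end{gather*}

\begin{lemma}\label{LEM:glue}
There is $\eta_0>0$, independent of $\ell_1$ and $\ell_2$, such that data $(\eta,\xi_A,\xi_B)$ with $0<\eta<\eta_0$ come from a wave if and only if \eqref{match} holds and
\begin{equation}\label{label}
N_1=m,\qquad N_1+N_2=n,\qquad \Theta=k\pi
\end{equation}
for some integers $n,m,k$ with $k\equiv n\pmod2$. The wave and the data determine each other, except for the sign of $\kappa_V$ when $u(V)=0$.
\end{lemma}

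\begin{proof}
Assume \eqref{match}. The solution leaving $A$ along $I_1$ and the one arriving at $B$ along $I_1$ have the same energy and current. By Lemmas \ref{LEM:free} and \ref{LEM:vertex}, they coincide if and only if $\tilde\ell_1=m\tau_1$ for some $m\in\Z$ and
\[
\phi_B+\eta_Bd_B\chi_B^-\equiv\phi_A+\eta_Ad_A\chi_A^++m\pi-\delta_1\mu_1\tilde\ell_1\pmod{2\pi}.
\]
On $I_2$ the conditions are $\tilde\ell_2=(n-m)\tau_2$ for some $n\in\Z$ and
\[
\phi_A+\eta_Ad_A\chi_A^-\equiv\phi_B+\eta_Bd_B\chi_B^++(n-m)\pi-\delta_2\mu_2\tilde\ell_2\pmod{2\pi}.
\]
The first congruence determines $\phi_B-\phi_A$. Since $\eta_Bd_B=r^{-2}\eta d_A$, the sum of the two is $\Theta\equiv n\pi\pmod{2\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{EJ}, the waves with $|w_A|$ below a given constant are bounded, and so they are finitely many by Theorem \ref{thm2}. We may thus take $\eta$ as small as we wish, and label the waves by \eqref{label}.

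With the upper sign for $j=1$, \eqref{EJ} gives
\[
\eps_j=\eta\big(1\mp\tfrac12\eta\kappa_As_A+O(\eta^2)\big),\qquad \delta_j=d_A(1+O(\eta)).
\]
Put $T_0=T(\eta,d_A)=\varpi+O(\eta)$. Since $\partial_\delta T$ vanishes for $\eps=0$, we have $T(\eps_j,\delta_j)=T_0+O(\eta^2)$. Therefore
\begin{align*}
\sqrt\eta\,T_0N_1&=\ell_1+\eta\big(s_A-s_B+\tfrac14\ell_1\kappa_As_A\big)+O(\eta^2),\\
\sqrt\eta\,T_0N_2&=\ell_2-\eta\big(s_A-s_B+\tfrac14\ell_2\kappa_As_A\big)+O(\eta^2).
\end{align*}
Let $N=N_1+N_2$, which is positive. Using $\ell(N_1-\alpha N)=\ell_2N_1-\ell_1N_2$ and $\ell_1\ell_2=4\beta\ell^2$, we find
\begin{gather*}
N^{-2}=\eta\big(\varpi^2\ell^{-2}+O(\eta)\big),\qquad \varpi^2\Theta=\pi\ell d_A(1+O(\eta)),\\
\varpi^2N(N_1-\alpha N)=\ell(s_A-s_B)+2\beta\ell^2\kappa_As_A+O(\eta).
\end{gather*}
In particular $k=0$ if and only if $d_A=0$, that is, $J=0$. A bound on $n$ is a bound on $|w_A|$, so finitely many waves correspond to each $n$.

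The equation $N=n$ has a unique small solution $\eta=O(h)$, analytic in $h=n^{-2}$ and $(\xi_A,\xi_B)$. For large $n$, the waves with label $(n,m,k)$ thus correspond to the solutions in $\mathbb S^2\times\mathbb S^2$ of \eqref{match} and
\begin{align}
\ell d_A(1+O(h))&=k\varpi^2,\label{eqk}\\
\ell(s_A-s_B)+2\beta\ell^2\kappa_As_A+O(h)&=X.\label{eqX}
\end{align}
The left-hand sides are analytic in $(h,\xi_A,\xi_B)$ and do not depend on $m$ or $k$. Write $\ell(s_V,\kappa_V)=y_V(\cos\theta_V,\sin\theta_V)$, where $y_V=\ell\sqrt{1-d_V^2}$.

\emph{Necessary conditions.} As $|d_A|\leq1$ and $k$ is an integer, \eqref{eqk} implies $|k|\varpi^2\leq\ell$ for large $n$. By \eqref{match} and \eqref{eqk}, $y_A^2$ and $y_B^2$ differ from $y_k^2$ by at most $Ch$. By \eqref{match} and \eqref{eqX},
\[
X=\tfrac12f_1(\theta_A;y_A)-\tfrac12f_1(\theta_B;y_B)+O(h),
\]
so that $|X|\leq\frac12F(y_A)+\frac12F(y_B)+Ch$. This is at most $F(y_k)+C'h$ if $y_k>0$, and at most $C'\sqrt h$ if $y_k=0$. We have proved (a) and the second half of (b).

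\emph{Existence.} Let $|k|\varpi^2<\ell$ and take $\xi_B=(-s_A,d_A,\kappa_A)$. Then $r=1$ and \eqref{match} holds identically. By the implicit function theorem, \eqref{eqk} determines $d_A=k\varpi^2/\ell+O(h)$ as an analytic function of $h$ and $\theta_A\in\R/2\pi\Z$. Equation \eqref{eqX} becomes $f_1(\theta_A;y_k)+O(h)=X$, and the intermediate value theorem completes (b).

\emph{Counting.} For $h=0$ the system reduces to $d_A=d_B=k\varpi^2/\ell$, to $\sin2\theta_B=-\sin2\theta_A$, and to \eqref{eqX}. The equation for the angles has the four branches
\[
\theta_B=\pi-\theta_A,\qquad \theta_B=-\theta_A,\qquad \theta_B=\theta_A+\tfrac\pi2,\qquad\theta_B=\theta_A-\tfrac\pi2 .
\]
On them \eqref{eqX} reads $f_i(\theta_A;y_k)=X$, for $i=1,2,3,4$ respectively. If $X\notin\Sigma(y_k)$, each root is simple and lies outside $\frac\pi4\Z$. At such a root the branches are distinct, $\cos2\theta_B\neq0$ and $s_As_B\neq0$. So $(0,0,k\varpi^2,X)$ is a regular value of the map $\mathbb S^2\times\mathbb S^2\to\R^4$ given by the left-hand sides at $h=0$, and the ambiguity in Lemma \ref{LEM:glue} does not arise. Since $\mathbb S^2\times\mathbb S^2$ is compact, the number of preimages is unchanged by a $C^1$-small perturbation, uniformly on compact sets of regular values. Large $|X|$ being excluded by (b), this proves (c).
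\end{proof}

\section{Proof of Theorems \ref{thm4} and \ref{thm5}}\label{SEC:4}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Theorem \ref{thm3}, only finitely many values of $k$ occur. For given $n$, the least value of $|X|$ is $\varpi^2n\|n\alpha\|$.

If $\omega<\Omega_k$, then $|k|\varpi^2<\ell$ and $F(y_k)>\varpi^2\nu_k$. By (b), labels with this $k$ occur for infinitely many $n$. If $\omega>\Omega_k$, then either $|k|\varpi^2>\ell$ or $F(y_k)<\varpi^2\nu_k$. By (a) and (b), such labels occur for finitely many $n$, and hence for finitely many waves. Since $\max_{k\neq0}\Omega_k=\max\{\Omega_1,\Omega_2\}$, this proves (ii).

Hurwitz's theorem \cite{Cassels}, applied to $2\alpha$, gives $\nu_0\leq2/\sqrt5$; for rational $\alpha$ we have $\nu_0=0$. As $F(y)>2y$ for $y>0$,
\[
\Omega_0>-\frac{\varpi^4}{5L^2}>-\frac{\varpi^4}{L^2}\geq\Omega_k\qquad(k\neq0).
\]
This proves (i), and also the first part of (iii) because $\varpi^4=4K(1/\sqrt2)^4$. Finally, let $2\alpha=\big(j+\frac{1+\sqrt5}2\big)^{-1}$ with $j\in\N$. This number is equivalent to the golden ratio, so $\nu_0=2/\sqrt5$. As $j\to\infty$ we have $\beta\to0$, and therefore $L^2\Omega_0\to-\varpi^4/5$. By (i), the constant is optimal.
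\end{proof}

\begin{remark}\label{endpoint}
Let $\Omega_0<0$. The same argument shows that $\mathcal S(\Omega_0)$ is infinite if the lower limit of $\varpi^2n^2(n\|n\alpha\|-\nu_0)$ along the even integers is less than $-C$, and finite if it is greater than $C$, where $C$ is the constant of Theorem \ref{thm3}. We do not decide the intermediate case.
\end{remark}

The number $L_1/L_2=\alpha/(1-\alpha)$ is badly approximable if and only if $\alpha$ is. In the rest of the section $\alpha$ is fixed, $\ell\leq1$ is small, and all constants are independent of $\ell$.

\begin{lemma}\label{LEM:small}
If $\alpha$ is badly approximable, there is $C\geq2$ such that for small $\ell$ every wave, with a suitable phase, satisfies $0<u\leq C$ on the ring.
\end{lemma}

\begin{proof}
Fix a small absolute constant $\eta_1\leq\eta_0$. If $|w_A|\leq1/\eta_1$, the energies are bounded, and so is $u$. Otherwise Lemma \ref{LEM:glue} applies, with $\tau_j=\varpi\sqrt\eta\,(1+O(\eta))$, and gives
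\[
m\varpi\sqrt\eta=\alpha\ell+O(\eta),\qquad n\varpi\sqrt\eta=\ell+O(\eta).
\]
Hence $n\geq0$ and $|m-\alpha n|\leq C\sqrt\eta$. If $n\geq1$, then $n\sqrt\eta\leq\ell$, so $n\|n\alpha\|\leq C\ell$. This is impossible for small $\ell$. Thus $n=0$ and $\ell\leq C\eta$. Since $|u(A)|\leq1$ and $|u'|\leq(E_j+1/4)^{1/2}\leq C/\eta$ on $I_j$, the function $u$ is again bounded.

Now let $\varphi$ be a real continuous solution of $\varphi''=(1-2\rho)\varphi$ on the two arcs, whose derivative jumps by $\kappa_V\varphi(V)$ at each vertex. If $\varphi$ vanishes somewhere, then
\[
\max\varphi^2\leq\ell\int_0^\ell\varphi'^2=\ell\Big(\int_0^\ell(2\rho-1)\varphi^2-\sum_V\kappa_V\varphi(V)^2\Big)\leq C\ell\max\varphi^2,
\]
so $\varphi\equiv0$ for small $\ell$. Normalize $u(A)\geq0$. Taking $\varphi=\mathrm{Im}\,u$ shows that $u$ is real, and taking $\varphi=u$ shows that it has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
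If $\alpha$ is not badly approximable, then $\nu_0=0$, because $2n\|2n\alpha\|\leq4n\|n\alpha\|$. So $\Omega_0=0$, and Theorems \ref{thm2} and \ref{thm4} give the claim.

Let $\alpha$ be badly approximable and $\ell$ small. For $a,b\in[-1,1]$, the equation $u''=u-2u^3$ has exactly one solution $u_j$ on $[0,\ell_j]$ with boundary values $a,b$ and $|u_j|\leq C$. Indeed, the difference of two such solutions solves a linear Dirichlet problem with bounded potential on a short interval. Existence follows from the implicit function theorem after rescaling to $[0,1]$, which also gives
\[
p_j=u_j'(0)=\frac{b-a}{\ell_j}+\ell_j\Psi(a,b,\ell_j^2),
\]
with $\Psi$ analytic and odd in $(a,b)$. By Lemma \ref{LEM:small} and Theorem \ref{thm1}, every wave is of this form with $a,b>0$, and either $b=a$ or $a^2+b^2=1$. The condition at $A$ is $p_1+p_2=\kappa_Aa$.

If $b=a$, each $u_j$ is even about its midpoint, so the conditions at $A$ and $B$ coincide. After division by $a$ they read $\kappa_A=\ell\,\tilde\Psi(1-\kappa_A^2,\ell)$, with $\tilde\Psi$ analytic. For small $\ell$ the right-hand side is a contraction of $[-1,1]$. This gives exactly one wave, and for it $\kappa_A=O(\ell)$.

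If $a^2+b^2=1$, write $(a,b)=(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<\pi/2$. Then $\kappa_A=\pm b$, and the condition at $A$ becomes
\[
\sin\vartheta-\cos\vartheta=\pm4\beta\ell\sin\vartheta\cos\vartheta+O(\ell^2),
\]
where the remainder is $O(\ell^2)$ in $C^1([0,\pi/2])$. The left-hand side has derivative at least $1$. So for each sign there is exactly one root, and $\vartheta=\pi/4+O(\ell)$. For this root,
\[
p_1=\pm\tfrac12(1-\alpha)+O(\ell),\qquad p_2=\pm\tfrac12\alpha+O(\ell).
\]
Conservation of energy gives $|u_j'(\ell_j)|=|p_j|$, and the equation gives $u_j'(\ell_j)=p_j+O(\ell)$. Hence $u_j'(\ell_j)=p_j$, and by Theorem \ref{thm1} we obtain a wave. The two waves so obtained have $\kappa_A=\pm1/\sqrt2+O(\ell)$, so they differ from each other and from the symmetric one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AST1} R. Adami, E. Serra, P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. PDE \textbf{54} (2015), 743--761.
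\bibitem{AST2} R. Adami, E. Serra, P. Tilli, \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, arXiv:1706.07654.
\bibitem{ACT} F. Agostinho, S. Correia, H. Tavares, \emph{A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs}, arXiv:2502.14097.
\bibitem{BT} B. Bakker, J. Tsimerman, \emph{Functional transcendence of periods and the geometric Andr\'e--Grothendieck period conjecture}, Forum Math. Sigma (2025), arXiv:2208.05182.
\bibitem{BM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, Ann. of Math., to appear, arXiv:2102.03384.
\bibitem{CFN} C. Cacciapuoti, D. Finco, D. Noja, \emph{Topology-induced bifurcations for the nonlinear Schr\"odinger equation on the tadpole graph}, Phys. Rev. E \textbf{91} (2015), 013206.
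\bibitem{CDGJT} P. Carrillo, C. De Coster, D. Galant, L. Jeanjean, C. Troestler, \emph{Blow-up analysis and a priori bounds for NLS equations on metric graphs}, arXiv:2605.02879.
\bibitem{Cassels} J.W.S. Cassels, \emph{An introduction to diophantine approximation}, Cambridge University Press (1957).
\bibitem{Deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Mathematics 163, Springer (1970).
\bibitem{GW} S. Gnutzmann, D. Waltner, \emph{Stationary waves on nonlinear quantum graphs: General framework and canonical perturbation theory}, Phys. Rev. E \textbf{93} (2016), 032204.
\bibitem{Goodman} R.H. Goodman, \emph{NLS bifurcations on the bowtie combinatorial graph and the dumbbell metric graph}, arXiv:1710.00030.
\bibitem{KNP} A. Kairzhan, D. Noja, D.E. Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.
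\bibitem{Kodaira} K. Kodaira, \emph{On compact analytic surfaces, II}, Ann. of Math. \textbf{77} (1963), 563--626.
\bibitem{NRS} D. Noja, S. Rolando, S. Secchi, \emph{Standing waves for the NLS on the double-bridge graph and a rational-irrational dichotomy}, J. Differential Equations \textbf{266} (2019), 147--178, arXiv:1706.09616.
\bibitem{NRS2} D. Noja, S. Rolando, S. Secchi, \emph{A note on sign-changing solutions to the NLS on the double-bridge graph}, Symmetry \textbf{11} (2019), 161.
\end{thebibliography}
\end{document}
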